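# Exact solution of time dependent fracture under unloading in a fiber bundle model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the equal load sharing fiber bundle model with damage accumulation and immediate breaking under a linearly decreasing load. In the presence of bursts, its transition between finite and infinite lifetime has been known from simulations. We show that every finite sample has a sharp critical unloading rate, given by a min-max formula. For uniform damage thresholds we obtain the critical point, the order parameter, the lifetime and the burst rate explicitly, and we prove finite size scaling with $\nu=2$. The exponents on the two sides of the transition differ. The continuity of the transition depends on the disorder: the order parameter jumps whenever the density of damage thresholds tends to zero at its upper end. For exponential thresholds the jump is followed by a power law, whose exponent we calculate. The initial slowdown of bursting is a finite size effect, so the time of minimum burst rate does not predict the lifetime of a large bundle at a fixed sub-critical unloading rate.

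## I. Introduction

A material loaded below its strength accumulates damage and may break after a long delay. Fiber bundles have served as models of this process since the work of Daniels [1] and Coleman [2], and Phoenix established the asymptotic normality of their lifetime in broad settings [3]. A bundle in which slow damage triggers bursts of immediate breaking was introduced by Kun and co-workers [4,5]. Under a constant load it reproduces the Basquin law and an inverse Omori law [5,6].

If the load is gradually removed, the sample may escape failure. Kőrei and Kun [7] found that a critical unloading rate separates a phase of finite lifetime from a phase of partial failure. They solved the infinite bundle with immediate breaking switched off and uniform damage thresholds, and obtained a continuous transition. For the full model they used simulations to estimate the critical point, the critical exponents and the burst rate, and they proposed a forecasting rule. We are not aware of an analytical treatment of this transition with both mechanisms active.

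In the present paper we give such a treatment for a broad class of threshold distributions. We use the accumulated damage as the clock, which makes the dynamics monotone and turns survival into a variational problem. For the disorder of Ref. [7] we derive the exact critical point and the scaling laws, confirming several numerical exponents and correcting another. We then show that for exponential or Weibull damage thresholds the transition is discontinuous. All results are analytical.

## II. Fiber bundle model with two breaking mechanisms

The bundle has $N$ fibers with strengths $\sigma_{th}^i$ and damage thresholds $c_{th}^i$, all independent. Their survival functions are $\bar G$ and $\bar F$, respectively. If a fraction $n$ is intact, the external load $\sigma$, the load $s$ of a single fiber and its damage $c$ obey

$$\sigma=\sigma_0-At,\qquad s=\sigma/n,\qquad dc/dt=as^\gamma,\qquad \gamma\ge1. \tag{1}$$

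A fiber breaks when $c$ reaches $c_{th}^i$ or when $s$ exceeds $\sigma_{th}^i$. Load redistribution is instantaneous. A burst is a nonempty cascade of immediate breakings that follows a damage breaking. The bundle survives if it does not collapse before $t^*=\sigma_0/A$. The order parameter $n_i$ is the intact fraction at $t^*$.

The strengths enter through

$$y(s)=s\bar G(s),\qquad \mu(s)=-\frac{s\bar G'(s)}{\bar G(s)},\qquad \psi(s)=as^{\gamma+1}\bar G(s). \tag{2}$$

Here $y$ is the static constitutive curve and $\mu$ is the branching ratio of bursts. Note that $sy'/y=1-\mu$ and $s\psi'/\psi=\gamma+1-\mu$.

We assume that $\mu$ is smooth, with $\mu(0)=0$ and $\mu'>0$, and that it passes through one at $s=s_c$. The strengths then have a finite mean, and $y$ has a single maximum $\sigma_c=y(s_c)$. For $0<\sigma_0<\sigma_c$, let $s_0<s_c$ solve $y(s_0)=\sigma_0$, and put $q=\bar G(s_0)$ and $\mu_0=\mu(s_0)$.

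The damage thresholds have a finite mean and a density $f$ that is continuous and positive on $(0,c_{\max})$, where $c_{\max}\le\infty$. In Ref. [7] both thresholds are uniform on $(0,1)$, so that $\mu=s/(1-s)$, $s_c=1/2$ and $s_0=(1-\sqrt{1-4\sigma_0})/2$.

## III. Time evolution of damage and the critical unloading rate

### A. Critical rate of a single sample

Let $M(c)$ be the largest single fiber load reached up to damage $c$. The intact fraction is $n=S_N(c,M(c))$, where

$$S_N(c,m)=N^{-1}\,\#\{i:\ c_{th}^i>c,\ \sigma_{th}^i\ge m\}. \tag{3}$$

In the variable $w=\sigma^{\gamma+1}$, Eq. (1) becomes

$$dw/dc=-(\gamma+1)(A/a)\,n^\gamma. \tag{4}$$

After complete unloading we continue this equation to negative $w$, keeping $M$ constant. We call a nondecreasing profile $m(c)$ *admissible* if, for all $c\ge0$,

$$\sigma_0^{\gamma+1}-(\gamma+1)\frac Aa\int_0^c S_N(c',m(c'))^\gamma dc'\ \le\ \big[m(c)\,S_N(c,m(c))\big]^{\gamma+1}. \tag{5}$$

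*The bundle survives if and only if an admissible profile exists, and every admissible profile satisfies $m\ge M$.*

Indeed, if the bundle survives, then $M$ is admissible because $s\le M$. Conversely, let $m$ be admissible and suppose that $M\le m$ before a breaking event at $c$. Up to then $n\ge S_N(\cdot,m)$, so Eqs. (4) and (5) give $\sigma(c)\le m(c)S_N(c,m(c))$. As long as the cascade has not passed the level $m(c)$, at least the fraction $S_N(c,m(c))$ is intact, and hence $s\le m(c)$. The cascade therefore stops at or below $m(c)$, with intact fibers left. The same argument applies to the initial loading, and $M$ is constant between events, so the claim follows by induction.

Increasing $A$ preserves Eq. (5). Each sample thus fails for $A<A_N$ and survives for $A>A_N$, where

$$A_N=\frac a{\gamma+1}\ \inf_{m}\ \sup_{c}\ \frac{\sigma_0^{\gamma+1}-[m(c)S_N(c,m(c))]^{\gamma+1}}{\int_0^cS_N(c',m(c'))^\gamma dc'}. \tag{6}$$

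At $c=0$ the ratio counts as $+\infty$ if its numerator is positive, and is ignored otherwise. Equation (6) holds for every $N$ and every realization of the disorder. It is the counterpart for unloading of Daniels' formula for the static strength [1].

### B. Limit of large bundles

Define $A_c^*$ by Eq. (6) with $S=\bar F\bar G$ in place of $S_N$. It is finite, since $m\equiv s_c$ is admissible for large $A$. It is positive, since the limit $c\to c_{\max}$ of Eq. (5) requires $(\gamma+1)(A/a)\int\bar F^\gamma dc\ge\sigma_0^{\gamma+1}$.

*Almost surely $A_N\to A_c^*$.* To show this, we use that $e_N=\sup|S_N-S|\to0$ [8]. Since the strengths have a finite mean, also $\sup m|S_N-S|\to0$.

If $A_N<A$ along a subsequence, Helly's selection theorem gives a pointwise limit of admissible profiles. Equation (5) passes to the limit, so $A\ge A_c^*$.

Conversely, let $A>A'>A_c^*$, and let $m$ be admissible for $S$ at $A'$. The condition at $c=0$ forces $m\ge s_0$, and replacing $m$ by $\min(m,s_c)$ preserves admissibility. Now raise $m$ to $\max(m,s_0+d)$ with a small $d>0$. This makes Eq. (5) strict near $c=0$. It reduces the integral by a relative amount $O(d)$, which is more than compensated by passing from $A'$ to $A$. Hence Eq. (5) holds at $A$ with a margin uniform in $c$, and we may also cap $m$ slightly below $s_c$. The left side is negative beyond some $c_2<c_{\max}$, and on $[0,c_2]$ the margin absorbs the error $e_N$. Thus $A_N\le A$ for large $N$.

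The trajectory of the infinite bundle solves

$$w(c)=\sigma_0^{\gamma+1}-(\gamma+1)\frac Aa\int_0^c[\bar F\,\bar G(M)]^\gamma dc',\qquad y(M(c))^{\gamma+1}=\max_{c'\le c}\frac{w(c')}{\bar F(c')^{\gamma+1}}, \tag{7}$$

with $M\le s_c$. For a constant load the second equation is the constitutive relation of Ref. [4]. While $M<s_c$, this is a Volterra system with locally Lipschitz coefficients, so its solution is unique.

Suppose that $M(c_1)<s_c$ for some $c_1<c_{\max}$. A finite bundle unloaded at a rate $A'$ close to $A$ then satisfies, for small $e_N$,

$$\max_{c\le c_1}\big(|w_N-w|+|M_N-M|\big)\le C\,(e_N+|A'-A|). \tag{8}$$

To see this, let $Y_N^{\gamma+1}$ be the running maximum of $w_N/\bar F^{\gamma+1}$, and put $e=s_ce_N/\bar F(c_1)$. A level $m\le s_c$ with $y(m)\ge Y_N(c)+e$ carries the load at all $c'\le c$, so $M_N$ cannot pass it. On the other hand, $\sigma\le M_NS_N$ gives $y(M_N)\ge Y_N-e$. The finite bundle therefore obeys Eq. (7) up to errors $O(e_N)$, and Gronwall's inequality gives Eq. (8).

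For $A>A_c^*$ the solution stays below the profile constructed above, and $w$ vanishes at some $c^*<c_{\max}$. By Eq. (8), $n_i\to\bar F(c^*)\bar G(M(c^*))$.

While the load sets new records, $s=M$ and $\sigma=y(s)\bar F(c)$, so that

$$\frac{d\ln\sigma}{dc}=-\frac f{\bar F}\,\rho,\qquad \frac{d\ln y}{dc}=\frac f{\bar F}\,(1-\rho),\qquad \rho=\frac A{f(c)\psi(s)}. \tag{9}$$

If $s$ reaches $s_c$ at some $c_f$ with $\rho<1$, large bundles collapse at $c_f+o(1)$. Indeed, freezing $M_N$ at $c_1<c_f$ gives a lower bound on $w_N$. Let $N\to\infty$ and then $c_1\to c_f$. Since $\rho<1$, the bound exceeds $(\sigma_c\bar F)^{\gamma+1}$ just beyond $c_f$, where no stable state remains.

### C. Explicit solution

Let $f$ be nondecreasing. Using $m\ge s_0$ and $c\to c_{\max}$ in Eq. (6) gives a lower bound on $A_c^*$. For $m\equiv s_0$, the ratio in Eq. (6) is proportional to $\int_0^cf\bar F^\gamma/\int_0^c\bar F^\gamma$, which is nondecreasing in $c$. The lower bound is therefore attained:

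$$A_c^*=\frac{a\sigma_0^{\gamma+1}}{(\gamma+1)\,q^\gamma\int_0^{c_{\max}}\bar F^\gamma dc}. \tag{10}$$

For $A>A_c^*$ we have $M\equiv s_0$ and $\int_0^{c^*}\bar F^\gamma=(A_c^*/A)\int_0^{c_{\max}}\bar F^\gamma$. Hence $n_i$ vanishes continuously at $A_c^*$.

For uniform damage thresholds these formulas give

$$A_c^*=\psi(s_0)=\frac{a\sigma_0^{\gamma+1}}{q^\gamma},\qquad n_i=q\Big(1-\frac{A_c^*}A\Big)^{\beta},\qquad \beta=\frac1{\gamma+1}. \tag{11}$$

If the strengths are uniform too, bursts raise the critical rate of the purely damage driven model by the factor $[2/(1+\sqrt{1-4\sigma_0})]^\gamma$. This is the ratio that was estimated numerically in Ref. [7].

For $A<A_c^*$, the quantity $\rho=A/\psi(s)$ starts below one and decreases, so $s$ grows until it reaches $s_c$. Dividing the two equations (9), we obtain

$$\sigma(s)=\sigma_0\exp\Big[-A\int_{s_0}^s\frac{1-\mu(x)}{\psi(x)-A}\,\frac{dx}x\Big],\qquad t_c=\frac{\sigma_0-\sigma_f}A, \tag{12}$$

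where $\sigma_f=\sigma(s_c)$ is the load at collapse and $t_c$ is the lifetime.

Put $\epsilon=1-A/A_c^*$. Near the lower limit of the integral, $\psi-A\simeq A_c^*[\epsilon+(\gamma+1-\mu_0)(x-s_0)/s_0]$. The integral diverges logarithmically as $\epsilon\to0$, and

$$\frac{\sigma_0}{A_c^*}-t_c\simeq\frac{\sigma_f}{A_c^*}\propto\epsilon^{\beta'},\qquad \beta'=\frac{1-\mu_0}{\gamma+1-\mu_0}. \tag{13}$$

Without bursts $\beta'=\beta$ [7]. With bursts the exponent $\beta'$ is smaller than $\beta$ and varies continuously with the initial load, tending to zero as $\sigma_0\to\sigma_c$.

## IV. Phase transition in the presence of bursts

### A. Order of the transition

Suppose that $f$ has a limit $f_*\in[0,\infty]$ at the upper end of its support.

*If $f_*=0$, the transition is discontinuous at every initial load.* Let $A>A_c^*$ and $\bar F(c^*)<1/2$, and choose $c$ with $\bar F(c)=2\bar F(c^*)$. Since $n\ge\bar F\bar G(s_c)$, integrating Eq. (4) from $c$ to $c^*$ gives

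$$(\sigma_c\bar F(c))^{\gamma+1}\ \ge\ w(c)\ \ge\ \frac Aa\,\bar G(s_c)^\gamma\,\frac{(1-2^{-\gamma-1})\bar F(c)^{\gamma+1}}{\sup_{[c,c^*]}f}.$$

It follows that

$$\sup_{[c,c^*]}f\ \ge\ (1-2^{-\gamma-1})\,\frac{A_c^*}{\psi(s_c)}. \tag{14}$$

Since $f_*=0$, this keeps $c$ away from $c_{\max}$, uniformly in $A$. Thus $n_i\ge\bar G(s_c)\bar F(c)/2$ has a positive lower bound throughout the phase of partial failure.

*If $f_*>0$, the transition is continuous for all sufficiently small $\sigma_0$.* In this case $\int_c^{c_{\max}}\bar F^\gamma\le C\bar F(c)^{\gamma+1}$, so Eq. (4) gives $w\le C'A\bar F^{\gamma+1}$ for every surviving solution. The trial profile $m\equiv2\sigma_0$ in Eq. (6) gives $A_c^*=O(\sigma_0^{\gamma+1})$. For $A_c^*<A<2A_c^*$ we therefore have $y(M)=O(\sigma_0)$, and $M$ stays uniformly below $s_c$.

If $c^*$ did not tend to $c_{\max}$ as $A\downarrow A_c^*$, continuous dependence on $A$ in Eq. (7) would give a surviving solution below $A_c^*$. This is impossible, so $n_i\to0$.

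At low loads, then, the transition is continuous exactly when $f_*>0$. The uniform distribution meets this condition. The exponential, Weibull and log-normal distributions do not.

### B. Exponential damage thresholds

The choice $\bar F=e^{-c}$ is Coleman's rule of a breaking rate $as^\gamma$ [2]. Put $v=c+\ln A$. After a change of clock, familiar from the theory of folded singularities [9], Eq. (9) becomes

$$\frac{d\ln s}{d\theta}=1-\frac{e^v}{\psi(s)},\qquad \frac{dv}{d\theta}=1-\mu(s). \tag{15}$$

This flow applies in the region $\Omega=\{s<s_c,\ e^v<\psi(s)\}$, where both variables increase. The unloading rate enters only through the starting point $(s_0,\ln A)$.

The corner $s=s_c$, $e^v=\psi(s_c)$ is a saddle. With $b=s_c\mu'(s_c)$, its Jacobian in the variables $(\ln s,v)$ and its eigenvalues are

$$\begin{pmatrix}\gamma&-1\\-b&0\end{pmatrix},\qquad \lambda_\pm=\tfrac12\big(\gamma\pm\sqrt{\gamma^2+4b}\big).$$

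The stable direction has slope $\lambda_+$, the unstable one has slope $\lambda_-$, and the boundary $e^v=\psi(s)$ has slope $\gamma$. Since $\lambda_+>\gamma$, one branch of the stable manifold lies in $\Omega$.

Followed backwards, this branch stays in $\Omega$, because the forward flow leaves $\Omega$ across its boundary. It reaches the line $s=s_0$: otherwise $v\to-\infty$ and $d\ln s/d\theta\to1$, a contradiction. The crossing is transversal and occurs at some value $v_*$.

Trajectories below the branch reach $s_c$ with $\rho<1$, and the bundle collapses. Those above it leave $\Omega$ at a point $(c_1,M_1)$ with $M_1<s_c$ and $Ae^{c_1}=\psi(M_1)$. From there on, Eq. (7) is solved by $M=M_1$ and

$$w(c)=w(c_1)\Big[1-\frac{\gamma+1}\gamma\big(1-e^{-\gamma(c-c_1)}\big)\Big],$$

since $we^{(\gamma+1)c}$ then decreases. The load vanishes when $e^{-\gamma(c-c_1)}=1/(\gamma+1)$. Hence $A_c^*=e^{v_*}$, and for $A_c^*<A<\psi(s_0)$,

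$$n_i=(\gamma+1)^{-1/\gamma}\frac A{aM_1^{\gamma+1}}. \tag{16}$$

As $A\downarrow A_c^*$ we have $M_1\to s_c$, so the jump of the order parameter is $n_c=(\gamma+1)^{-1/\gamma}A_c^*/(as_c^{\gamma+1})$.

A $C^2$ planar flow is $C^1$ linearizable near a saddle [10]. In the stable and unstable coordinates $x_-$ and $x_+$, the product $|x_-|^{\lambda_+}|x_+|^{|\lambda_-|}$ is conserved. By transversality, the trajectory enters a fixed neighborhood of the saddle with $x_-$ of order one and $x_+\propto A-A_c^*$. The exit boundary is transversal to both axes, so on it both coordinates are proportional to $s_c-M_1$. It follows that

$$n_i-n_c\propto(A-A_c^*)^{\beta_h},\qquad \beta_h=\frac{|\lambda_-|}{\lambda_++|\lambda_-|}=\frac12\Big(1-\frac\gamma{\sqrt{\gamma^2+4b}}\Big). \tag{17}$$

The transition is thus hybrid: a jump is combined with a power law. The exponent is always below the value $1/2$ of the static bundle. Uniform strengths have $b=2$, which gives $\beta_h=1/3$ for $\gamma=1$ and $\beta_h=(1-1/\sqrt3)/2$ for $\gamma=2$.

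### C. Finite size scaling

From here on the damage thresholds are uniform. We write $u=1-c$ and $\langle X\rangle=(\gamma+1)\int_0^1u^\gamma X\,dc$.

By Donsker's theorem, $\sqrt N(S_N-S)$ converges in distribution to a continuous Gaussian field $U$. We use a representation in which this convergence is uniform and almost sure [8]. The process $\xi(c)=-U(c,s_0)/(qu)$ has covariance $1/[q(1-\min(c,c'))]-1$, so

$$\xi(c)=W\Big(\frac1{qu}-1\Big), \tag{18}$$

where $W$ is a standard Brownian motion. The product $u\xi$ is bounded.

Set $A=A_c^*(1+z/\sqrt N)$ and $m=s_0(1+\phi/\sqrt N)$ with $\phi$ bounded. Uniformly in $c\in[0,1]$,

$$S_N(c,m)=qu\big[1-N^{-1/2}(\mu_0\phi+\xi)\big]+o(N^{-1/2}).$$

Its powers can be expanded uniformly because $\gamma\ge1$. The leading terms of Eq. (5) cancel, and the terms of order $N^{-1/2}$ give

$$\int_0^cu^\gamma\big[\gamma(\mu_0\phi+\xi)-z\big]dc'\ \le\ u^{\gamma+1}\big[(1-\mu_0)\phi(c)-\xi(c)\big],\qquad 0\le c\le1. \tag{19}$$

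We call a bounded nondecreasing solution $\phi$ *feasible* at $z$. Let $Z$ be the infimum of those $z$ at which a feasible function exists. Two observations are needed.

(a) If $\phi$ is feasible at $z'<z$ and $0<d<(z-z')/(\gamma\mu_0)$, then $\phi+d$ satisfies Eq. (19) at $z$ with a margin uniform in $c$.

(b) Let $\phi$ be nondecreasing on $[0,1)$, possibly unbounded, and let it satisfy Eq. (19) for $c<1$. If its truncations $\phi(\min(c,c_1))$ satisfy Eq. (19) at $c=1$, then $z\ge Z$. Indeed, replace $z$ by $z+d$ and let $c_1\to1$. For $c>c_1$ the left side is at most $-d/(\gamma+1)+o(1)$, while the right side is at least $-o(1)$, because $\phi\ge\phi(0)$. So a truncation is feasible at $z+d$.

We first bound $Z$. Define

$$Z_0=\gamma\langle\xi\rangle,\qquad H(c)=\xi(c)+u^{-\gamma-1}\int_0^cu^\gamma(\gamma\xi-Z_0)\,dc',$$

and let $H^*$ be the running maximum of $H$. The integral vanishes at $c=1$, so $H^*=O(1/u)$ and $\langle H^*\rangle$ is finite. Then

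$$Z_0+\frac{\gamma\mu_0}{1-\mu_0}\,\xi(0)\ \le\ Z\ \le\ Z_0+\frac{\gamma\mu_0}{1-\mu_0}\langle H^*\rangle. \tag{20}$$

The lower bound follows from Eq. (19) at $c=0$ and $c=1$. For the upper bound, apply (b) to $\phi=H^*/(1-\mu_0)$ and $z=Z_0+\gamma\mu_0\langle\phi\rangle$, using that $\int_0^cu^\gamma(\phi-\langle\phi\rangle)\,dc'\le0$ for nondecreasing $\phi$.

*The rescaled critical rate $\sqrt N(A_N/A_c^*-1)$ converges in distribution to $Z$.* For $z>Z$, observation (a) supplies a profile that is admissible for all large $N$, so the bundle survives.

Conversely, suppose that it survives at some $z$ along a subsequence. By Eq. (8), the functions $\phi_N=\sqrt N(M_N/s_0-1)$ are bounded on every interval $[0,c_1]$ with $c_1<1$. A Helly limit of them satisfies Eq. (19) for $c<1$. Freezing $M_N$ at $c_1$ lowers $w_N(1)\le0$, so the truncations satisfy Eq. (19) at $c=1$. By (b), $z\ge Z$. This proves the claim.

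Adding a constant $k$ to $\xi$ shifts $Z$ by $\gamma k/(1-\mu_0)$, as the substitution $\phi\to\phi+k/(1-\mu_0)$ shows. Since $\xi(0)$ is Gaussian and independent of the increments of $\xi$, the variable $Z$ has a density.

The order parameter has a scaling limit as well. Fix $z>Z$. Mixing any feasible function with an arbitrarily small weight of one that has a uniform margin gives an upper bound on $\phi_N$ for large $N$. Every Helly limit of $\phi_N$ is therefore feasible and lies below all feasible functions. Hence $\phi_N$ converges to the least feasible function $\phi_z$.

Put $J(z)=z-\gamma\langle\mu_0\phi_z+\xi\rangle$, which is positive by (a). The expansion above gives $w_N/\sigma_0^{\gamma+1}=u^{\gamma+1}-N^{-1/2}[J+o(1)]$ as $u\to0$ and $N\to\infty$. Unloading thus ends at $u^{\gamma+1}\simeq J/\sqrt N$, where $n_i=qu+O(N^{-1/2})$. With $J=0$ for $z\le Z$, the failure probability and the order parameter obey

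$$P_f\to\mathrm{Prob}(Z>z),\qquad N^{\beta/2}n_i\to q\,J(z)^\beta\quad\text{in distribution}. \tag{21}$$

This establishes the scaling forms proposed in Ref. [7], with $\nu=2$ and $\beta/\nu=1/(2\gamma+2)$. For $\gamma=2$ the exact value $1/6$ agrees with their estimate $0.15(6)$.

By Eq. (18), $Z_0$ is a centered Gaussian variable with variance $\gamma^2[(2\gamma+2)/((2\gamma+1)q)-1]$. Equation (20) then shows that for $\sigma_0\to0$ the limit of $P_f$ becomes $\frac12\mathrm{erfc}\big(z\sqrt{2\gamma+1}/(\gamma\sqrt2)\big)$.

## V. Rate of breaking bursts

Bursts under an increasing load are known to be related to random walks [11]. Under unloading, a walk also decides whether a burst starts at all.

Let $K=Nn$, and let $D=K\ln(M/s)$ measure how far the load lies below its record. Given the past, the thresholds of the intact fibers are independent, conditioned only to exceed $c$ and $M$. For large $N$, damage breakings therefore occur at the rate $Kas^\gamma/u$. Between two of them, unloading increases $D$ by $\rho E$, where $E$ is a unit exponential variable and $\rho$ is given by Eq. (9). The breaking itself lowers $D$ by one.

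If the record is exceeded by $h>0$ in these units, the number of overloaded fibers is Poisson distributed with mean $\mu h$. Whatever cascade follows, it ends with $s=M$. Consequently,

$$h_k=1-\rho E_k-D_{k-1},\qquad D_k=\max(-h_k,0),\qquad D_0=0. \tag{22}$$

This is Lindley's recursion for a queue [12], and it does not involve the burst sizes.

For fixed $k$ and $N\to\infty$, Eq. (22) holds with $\rho=A/A_c^*$ and $\mu=\mu_0$. The $k$th damage breaking triggers a burst with probability

$$Q_k=\int_0^1\mu e^{-\mu x}\,\mathrm{Prob}(h_k>x)\,dx. \tag{23}$$

Reversing the order of the steps shows that $h_k$ has the law of $\min_{1\le j\le k}[j-\rho(E_1+\dots+E_j)]$. Thus $h_k>x$ means that a unit Poisson process has at least $j$ points by time $(j-x)/\rho$, for every $j\le k$.

This is the event that a branching process has total size $T\ge k$, when the number of ancestors is Poisson with mean $\eta=(1-x)/\rho$ and the number of offspring is Poisson with mean $1/\rho$. The law of $T$ is [13]

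$$\mathrm{Prob}(T=j)=\eta\,(\eta+j/\rho)^{j-1}e^{-\eta-j/\rho}/j!\,. \tag{24}$$

At $\rho=1$, Stirling's formula gives $\mathrm{Prob}(T\ge k)\simeq(1-x)\sqrt{2/(\pi k)}$. With $k\simeq Naqs_0^\gamma t$, the mean burst rate at the critical point is

$$n_\Delta(t)\simeq\Big(1-\frac{1-e^{-\mu_0}}{\mu_0}\Big)\sqrt{\frac{2Naqs_0^\gamma}{\pi t}}, \tag{25}$$

where $N\to\infty$ is taken before $k\to\infty$. This derives the exponent $\kappa=1/2$ observed in Ref. [7], together with its amplitude.

For $\rho\ne1$, Eq. (24) has the additional factor $\exp[-j(1/\rho-1+\ln\rho)]$. Near the critical point the power law therefore ends after about $(1-\rho)^{-2}$ damage breakings. For $\rho>1$ the rate then decays exponentially.

For $\rho<1$ we have $\mathrm{Prob}(T=\infty)=1-e^{-\chi(1-x)}$, where $\chi>0$ solves $\rho\chi=1-e^{-\chi}$. Hence $Q_k$ tends to

$$Q(\rho,\mu)=\int_0^1\mu e^{-\mu x}\big(1-e^{-\chi(1-x)}\big)dx=1-\frac{\chi e^{-\mu}-\mu e^{-\chi}}{\chi-\mu}. \tag{26}$$

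Since $\int_0^1(1-e^{-\chi(1-x)})dx=1-\rho$, the ratio $Q/(1-\rho)$ lies between $\mu e^{-\mu}$ and $\mu$.

Now fix $A<A_c^*$ and divide a time interval $[0,t]$ with $t<t_c$ into short pieces. By Eq. (8), on each piece $K$, $\rho$ and $\mu$ are arbitrarily close to constants in relative terms, and the initial value of $D$ is $o(N)$. Equation (22) is monotone, so the burst count lies between those of two chains with nearby constant parameters. Since $\rho<1$, these chains reach $D=0$ in $o(N)$ steps and regenerate there, so they obey the law of large numbers.

Refining the division, we find that the number of bursts per fiber converges to the time integral of

$$\frac{n_\Delta}N=as^\gamma\bar G(s)\;Q\Big(\frac A{\psi(s)},\mu(s)\Big), \tag{27}$$

with $s(t)$ given by Eq. (12). Bursts in a last short interval before collapse are negligible, because each requires a damage breaking. The rate saturates at a finite value, obtained by setting $s=s_c$.

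Changing variables from $t$ to $s$, the total number of bursts satisfies

$$\frac{N_\Delta}N\to\int_{s_0}^{s_c}\frac{\sigma(s)(1-\mu)}{s^2}\,\frac Q{1-\rho}\,ds\ \asymp\ \epsilon^{\beta'}. \tag{28}$$

Here $\asymp$ means equality up to bounded factors. We used that $\sigma(s)\asymp[\epsilon/(\epsilon+s-s_0)]^{\beta'}$ by Eq. (12), and that $\beta'<1$.

The exponent defined by $N_\Delta\sim(A_c^*-A)^\delta$ is therefore $\delta=\beta'<1/2$, and it depends on both $\gamma$ and $\sigma_0$. Reference [7] reported a universal value $1.6(8)$ from a data collapse. A possible explanation is that $N\epsilon^{\beta'}$ becomes $N^{(2-\beta')/2}$ at $\epsilon\sim N^{-1/2}$, and $2-\beta'\approx5/3$ for $\gamma=2$ at low load.

Finally, take uniform strengths and let $\sigma_0\to0$ at fixed $A/A_c^*$ and $t/t_c$. Then $Q\simeq\mu(1-\rho)$, and Eq. (27) becomes $n_\Delta/N\simeq\psi-A$. Equation (12) integrates to $1-A/\psi=(\sigma_f/\sigma)^{\gamma+1}$, so that

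$$n_\Delta\simeq\frac{NA}{[1+A(t_c-t)/\sigma_f]^{\gamma+1}-1}. \tag{29}$$

For $t_c-t\ll\sigma_f/A$ this reduces to $N\sigma_f/[(\gamma+1)(t_c-t)]$. It is the inverse Omori law with $p=1$ found in simulations [6,7]. Close to the critical point, Eq. (29) also predicts an earlier regime with exponent $\gamma+1$.

## VI. Forecasting global failure

In many creep experiments the lifetime is proportional to the time of minimum strain rate [14]. For unloading, Ref. [7] proposed the analogous rule $t_c=1.12\,t_m$, where $t_m$ is the time of minimum burst rate.

This rule does not persist in large bundles. For $A<A_c^*$ the load $s$ increases with time. So do $s^\gamma\bar G=s^{\gamma-1}y$, $\mu$ and $\chi$, and $Q$ increases with both $\mu$ and $\chi$. The rate in Eq. (27) is thus strictly increasing over the whole lifetime.

If the lifetime is divided into any fixed number of equal bins, the smallest count lies in the first bin with probability tending to one. In this sense $t_m/t_c\to0$ as $N\to\infty$ at fixed $A<A_c^*$. This does not exclude a useful correlation inside the window $|A/A_c^*-1|\sim N^{-1/2}$. Indeed, Ref. [7] found the rule most reliable close to the critical point.

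A forecast remains possible outside this window. Since Eq. (27) is monotone, the current burst rate determines $s$, and Eq. (12) then gives the remaining lifetime. In the low load limit of Eq. (29), the result is

$$t_c-t\simeq\frac{\sigma(t)}A\Big[1-\Big(1+\frac{NA}{n_\Delta(t)}\Big)^{-1/(\gamma+1)}\Big]. \tag{30}$$

For $A\to0$ this becomes the inverse rate method of failure prediction [15].

## VII. Discussion

We have solved the unloading problem with both breaking mechanisms active. Monotonicity in the damage clock gives each sample a sharp critical rate, Eq. (6). The infinite size limit and the finite size scaling laws both follow from this characterization.

Bursts do more than shift the critical point. For uniform damage thresholds they leave $\beta$ unchanged, but they produce a second, load dependent exponent $\beta'$ that governs the lifetime and the number of bursts. When the density of damage thresholds tends to zero at its upper end, they change the order of the transition. Close to the critical rate, the load per surviving fiber then reaches the static instability while a finite fraction of the bundle is still intact. At low initial loads the jump can be small, so it could easily be missed in a simulation.

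Some questions remain open. The law of $Z$ is specified by Eq. (19) and bounded by Eq. (20), but we have a closed form only at low load. We have not treated the largest burst, finite size scaling at the discontinuous transition, or local load sharing. The last of these will need a different method, because the fibers no longer share a common damage clock.

## References

[1] H. E. Daniels, Proc. R. Soc. London A **183**, 405 (1945).

[2] B. D. Coleman, J. Appl. Phys. **29**, 968 (1958).

[3] S. L. Phoenix, SIAM J. Appl. Math. **34**, 227 (1978); Adv. Appl. Probab. **11**, 153 (1979). For Gaussian process methods in bundle strength, see also S. L. Phoenix and H. M. Taylor, Adv. Appl. Probab. **5**, 200 (1973).

[4] F. Kun *et al.*, J. Stat. Mech. (2007) P02003; see also arXiv:cond-mat/0607606.

[5] F. Kun, H. A. Carmona, J. S. Andrade Jr., and H. J. Herrmann, Phys. Rev. Lett. **100**, 094301 (2008).

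[6] Z. Danku and F. Kun, Sci. Rep. **3**, 2688 (2013).

[7] R. Kőrei and F. Kun, Phys. Rev. E **98**, 023004 (2018); arXiv:1809.07420.

[8] A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes* (Springer, New York, 1996).

[9] P. Szmolyan and M. Wechselberger, J. Differential Equations **177**, 419 (2001).

[10] P. Hartman, Bol. Soc. Mat. Mexicana **5**, 220 (1960).

[11] P. C. Hemmer and A. Hansen, J. Appl. Mech. **59**, 909 (1992); D. Sornette, J. Phys. I France **2**, 2089 (1992).

[12] D. V. Lindley, Proc. Cambridge Philos. Soc. **48**, 277 (1952).

[13] M. Dwass, J. Appl. Probab. **6**, 682 (1969); P. C. Consul and G. C. Jain, Technometrics **15**, 791 (1973).

[14] H. Nechad, A. Helmstetter, R. El Guerjouma, and D. Sornette, Phys. Rev. Lett. **94**, 045501 (2005); Q. Lei and D. Sornette, arXiv:2603.24081 (2026).

[15] B. Voight, Nature **332**, 125 (1988).
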